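# Persistent current without a steady state in a quantum information ratchet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle in a box coupled to a stream of qubits is a minimal information ratchet with a classical limit. Its long-time behavior has been known only from a truncation to 40 levels, which shows a periodic steady state and a current that disappears in the classical limit. We analyze the model without truncation. For a generic interaction time there is no steady state, yet a blank tape drives a current that is bounded away from zero. Arbitrarily weak timing jitter makes the asymptotics explicit. The current tends to $(L/\tau)(1/2-p)$, where $L$ is the box length, $\tau$ the mean interaction time and $p$ the fraction of incoming ones. This value depends on neither the mass nor Planck's constant. Meanwhile the momentum grows linearly in time and follows a Cauchy law.

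## I. Introduction

A memory can drive a machine. Landauer's principle [1] attaches a thermodynamic cost to changes in the entropy of a memory, and a tape of bits can be treated as a reservoir in its own right [2]. Solvable ratchets, classical [3] and quantum [4], show how writing on such a tape sustains a current. To decide which features of these devices are quantum, one needs a model with a classical limit.

Stevens and Deffner [5] proposed such a model, a particle in a box that meets one qubit after another. They derived the exact map for one cycle and iterated it numerically on the lowest 40 levels. They found a periodic steady state with finite energy and entropy, and a persistent current that tends to zero in the classical limit. However, a quantum channel is guaranteed to have a fixed point only in finite dimensions. We know of no later treatment that removes the truncation.

Related work does not settle the matter. A single sharp cut of a wave function can cost infinite energy [6,7]. Repeated projective measurements heat finite systems to infinite temperature [8] and can heat infinite ones without bound [9]. But projective measurements preserve the identity operator, and the ratchet in general does not. It also replaces the qubit, and repeated interactions of that kind can stabilize an infinite system [10].

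In this paper we treat the full Hilbert space. With a perfect clock, we show that steady states exist at rational times and that generically none exists. We also prove a lower bound on the current that needs no steady state. With an imperfect clock, we obtain the limiting current, the heating law and the statistics of the outgoing tape in closed form. All results are analytical and hold for every initial state of the particle.

## II. The ratchet

We use the model of Ref. [5]. The demon is a particle of mass $m$ in a box of length $L$. Positions are measured in units of $L$, so its Hilbert space is $\mathcal H=L^2(0,1)$.

The demon and the qubit coupled to it together form a particle in a doubled box. The vector $\psi_\downarrow\otimes|\downarrow\rangle+\psi_\uparrow\otimes|\uparrow\rangle$ is the function equal to $\psi_\downarrow(x)$ on $(0,1)$ and to $\psi_\uparrow(x-1)$ on $(1,2)$. The Hamiltonian is $\hbar^2H/2mL^2$, where $H=-d^2/dx^2$ with hard walls at $0$ and $2$. Its modes are
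$$\phi_l(x)=\sin k_lx,\qquad k_l=\pi l/2,\qquad l\ge1 .$$
Evolution for a time $\tau$ acts as
$$U_\theta\phi_l=e^{-i\pi\theta l^2}\phi_l,\qquad \theta=\frac{\tau}{\tau_s},\qquad \tau_s=\frac{8mL^2}{\pi\hbar}.$$
The classical limit of Ref. [5] is $\tau_s\to\infty$.

Every qubit arrives in the same state $\eta$ and is discarded after its cycle. One cycle therefore maps the demon's state by
$$\Lambda_\theta(\rho)=\mathrm{tr}_{\rm qubit}\big[U_\theta(\rho\otimes\eta)U_\theta^\dagger\big].\tag{1}$$
We write $\rho_n$ for the state after $n$ cycles. A *steady state* is a density operator fixed by the map. We set $p=\langle\uparrow|\eta|\uparrow\rangle$, and $p_n$ is the probability that the $n$th qubit leaves in $|\uparrow\rangle$.

*Preparation of the tape.* Let $e_j=\sqrt2\sin\pi jx$ and $|\pm\rangle=(|\downarrow\rangle\pm|\uparrow\rangle)/\sqrt2$. The even modes are product states:
$$\phi_{2j}=e_j\otimes|\pm\rangle,\qquad\text{with sign }(-1)^j.\tag{2}$$
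The two pure preparations $|\pm\rangle$ thus have trivial steady states, and we exclude them throughout. All other $\eta$ are allowed, including the four used in Ref. [5].

The range of an allowed $\eta$ contains a unit vector $\chi$ that overlaps both $|+\rangle$ and $|-\rangle$. Projecting on $|\pm\rangle$ and using Eq. (2) gives
$$\psi\otimes\chi\perp\phi_l\ \text{ for all odd }l\quad\Longrightarrow\quad\psi=0.\tag{3}$$

*Two clocks.* With a *perfect clock*, every cycle lasts exactly $\tau$. With a *jittering clock*, the durations are independent and identically distributed, with mean $\tau$ and a probability density of bounded variation. A uniform distribution on an arbitrarily short window is an example. The map is then the average of $\Lambda_\theta$, and $\rho_n$ and $p_n$ denote averaged quantities.

## III. Long-time dynamics

Write $\eta=\sum_\beta|\eta_\beta\rangle\langle\eta_\beta|$ with one or two orthogonal nonzero vectors. The Kraus operators of Eq. (1) are
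$$K_\alpha\psi=\langle i|U_\theta(\psi\otimes\eta_\beta),\qquad \alpha=(i,\beta),\quad i\in\{\downarrow,\uparrow\}.$$

**Theorem 1 (perfect clock).**

1. If $\theta$ is rational, the time average of $\rho_n$ converges to a steady state. There are infinitely many steady states.
2. If $\theta$ is irrational, every initial state has infinite mean energy from some cycle on. In particular, no steady state has finite energy.
3. For all $\theta$ outside a meagre set, there is no steady state at all. For $\eta=\mathbb I/2$ this holds for every irrational $\theta$.

A meagre set is a countable union of nowhere dense sets. Its complement is what we call generic.

*Rational times.* Part 1 follows from the Talbot effect [11]. Extend wave functions oddly to the circle $\mathbb R/4\mathbb Z$. If $q\theta$ is an integer, then $e^{-i\pi\theta l^2}$ has period $2q$ in $l$. Hence $U_\theta$ is a linear combination of translations by multiples of $2/q$.

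Put $h=1/(2q)$. For $0<y<h$, collect the values of $\psi$ at the $2q$ points $j/q\pm y$ in $(0,1)$. Reflection and translation by $1/q$ do not change $y$, so
$$\mathcal H=\mathbb C^{2q}\otimes L^2(0,h),\qquad K_\alpha=A_\alpha\otimes\mathbb I.\tag{4}$$
The map is a finite-dimensional channel tensored with the identity. Its time averages converge, and the state of the second factor is arbitrary and conserved. This proves part 1.

*Irrational times.* Part 2 is proved in Appendix A. If the energy stayed finite, the vectors of least energy with this property would form a finite-dimensional invariant subspace. Equation (2) rules out such a subspace.

Part 3 is proved in Appendix B. Close to a rational time, a Zeno effect acts on the second factor in Eq. (4), and it prevents any given state from remaining nearly stationary.

*Escape.* For either clock, the adjoint of the map sends compact operators to compact operators. Every weak-$*$ limit point of $n^{-1}\sum_{j\le n}\rho_j$ is therefore a positive trace-class fixed point (compare Ref. [12]). If there is no steady state, these limit points vanish, and
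$$\frac1n\sum_{j=1}^n\mathrm{tr}(\rho_jG)\to0\qquad\text{for every compact }G.\tag{5}$$
The demon then spends a vanishing fraction of its time in any finite set of levels, such as the lowest 40.

## IV. Energy, entropy and the outgoing tape

Jitter removes the dependence on the arithmetic of $\theta$.

**Theorem 2 (jittering clock).** There is no steady state, and Eq. (5) holds. Suppose also that $\mathrm{Re}\langle\uparrow|\eta|\downarrow\rangle=0$, as for all four preparations of Ref. [5]. Then the following hold as $n\to\infty$.

1. The wave number $k=\sqrt H$ during the $n$th cycle obeys
$$\mathrm{Prob}(k\le nv)\to\frac2\pi\arctan\frac{4v}{3},\qquad v\ge0.\tag{6}$$
2. The von Neumann entropy of $\rho_n$ diverges.
3. Any fixed number of consecutive outgoing qubits, read in the basis $\downarrow,\uparrow$, become independent fair bits.

The proof is in Appendix C.

Equation (6) is the law of the modulus of a Cauchy variable of scale $3/4$. The median energy grows as $9\hbar^2n^2/(32mL^2)$, whatever the interaction time and the strength of the jitter. The ratchet thus ends up writing one full bit per qubit, but the switching never stops supplying energy. This differs from the truncated model, in which no energy is exchanged over a stationary cycle [5].

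## V. Information driven current

For a state of finite energy, the spatially integrated probability current is the velocity of the mean position in the doubled box. That position is $L$ times the sum of the demon's mean position $\langle x\rangle$ and the probability of $|\uparrow\rangle$. The expected displacement over $n$ cycles, divided by their expected duration, is therefore
$$J_n=\frac{L}{n\tau}\Big[\langle x\rangle_n-\langle x\rangle_0+\sum_{j=1}^n(p_j-p)\Big].\tag{7}$$
The right side is continuous in the state, so it also defines the current at infinite energy. In a steady state it is the cycle-averaged current of Ref. [5].

Since $0\le\langle x\rangle\le1$, the long-time current is $L/\tau$ times the net number of ones written per cycle. For a blank tape, $\eta=|\downarrow\rangle\langle\downarrow|$, it cannot exceed $L/\tau$. At $\theta=1$ the operator $U_\theta$ is minus the reflection about $x=1$, so every bit flips and the bound is attained. This explains the maximum at $\tau=\tau_s$ observed in Ref. [5]. At other rational times, the limit of $J_n$ is determined by the finite matrices $A_\alpha$.

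**Theorem 3 (current).**

1. Take a perfect clock and a blank tape, and let
$$\gamma=\tfrac13\min_{c\in\{1,3,6,8,15,27\}}\mathrm{dist}(c\theta,\mathbb Z).$$
Suppose $\gamma>0$, as holds for every irrational $\theta$ and every reduced fraction with denominator above 27. Then, with $r=\lceil48/\gamma\rceil$,
$$\liminf_{n\to\infty}J_n\ge\frac{L}{64r^2\tau}.$$
2. With a jittering clock and any allowed $\eta$,
$$\lim_{n\to\infty}J_n=\frac L\tau\Big(\frac12-p\Big).\tag{8}$$

Part 1 is proved in Appendix D and part 2 in Appendix C. By Theorems 1 and 3, a blank tape generically drives a persistent current although no steady state exists.

*Coherent tapes.* Equation (8) does not involve the coherences of $\eta$. For the preparation $(|\downarrow\rangle+i|\uparrow\rangle)/\sqrt2$, Ref. [5] found a purely quantum current. Any jitter of the kind considered here makes that current transient.

*The classical limit.* Equation (8) contains neither $m$ nor $\hbar$. On the other hand, $U_\theta\to\mathbb I$ strongly as $\tau_s\to\infty$. For a blank tape, a fixed initial state and a fixed jittering clock, we thus have
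$$\lim_{n\to\infty}\lim_{\tau_s\to\infty}J_n=0,\qquad \lim_{\tau_s\to\infty}\lim_{n\to\infty}J_n=\frac{L}{2\tau}.$$
A truncation to $M$ levels cannot show the second limit. It bounds the speed, and hence the current, by $4ML/\tau_s$.

A classical particle keeps its speed in this device, so one that starts at rest never carries a current. The quantum particle gains speed by diffraction at the cuts. Planck's constant sets the rate of this gain but does not enter the final current.

## VI. Open questions and extensions

Two questions about the perfect clock remain open. We expect that no irrational $\theta$ has a steady state, but we have proved this only for $\eta=\mathbb I/2$. For other tapes our argument does not show that the exceptional set has measure zero. We have also not shown that $J_n$ converges at irrational $\theta$.

The heating relies on the hard walls and instantaneous switching of the model. A heat bath or a finite switching time would introduce a cutoff. Equation (6) indicates after how many cycles such a cutoff begins to matter.

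## VII. Concluding remarks

We have analyzed the particle-in-a-box ratchet without truncating its spectrum. The persistent current survives, but the steady state generically does not. With an imperfect clock the demon heats without bound, a blank tape is fully randomized, and the current approaches $L/2\tau$ for every mass. The quantum to classical transition in this model therefore depends on whether the classical limit is taken before or after the long-time limit.

## Appendix A: Invariant subspaces and energy

A subspace is *invariant* if every $K_\alpha$ maps it into itself. We call $\theta=2\nu/q$ a *prime fraction* if $q\ge43$ is a prime that does not divide the integer $\nu$. Every open interval contains prime fractions with arbitrarily large $q$.

**Lemma 1.** If there is an invariant subspace $F$ of finite dimension $d\ge1$, then $\theta$ is rational. If $\theta$ is a prime fraction, then $d\ge q/7$.

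*Proof.* Let $S$ be the set of $j$ for which $e_j$ is not orthogonal to $F$. The two maps $\psi\mapsto\langle\pm|U_\theta(\psi\otimes\chi)$ preserve $F$. By Eq. (2), for the sign $(-1)^j$,
$$\langle e_j\otimes\pm|U_\theta(\psi\otimes\chi)\rangle=e^{-4\pi i\theta j^2}\langle\pm|\chi\rangle\langle e_j|\psi\rangle .$$
For $j\in S$, the functional $\langle e_j|\cdot\rangle$ on $F$ is thus a left eigenvector of one of these maps. So $e^{-4\pi i\theta j^2}$ takes at most $d$ values on the even $j\in S$, and at most $d$ on the odd ones.

Fix a nonzero $\psi\in F$ and put $\Psi=\psi\otimes\chi$. Both $\Psi$ and $U_\theta\Psi$ lie in $F\otimes\mathbb C^2$.

*Irrational $\theta$.* Here $S$ is finite. For odd $l$, the overlaps of $\phi_l$ with $e_j\otimes|\downarrow\rangle$ and $e_j\otimes|\uparrow\rangle$ are $(-1)^j$ and $-1$ times
$$\frac{\sqrt2\,\pi j\sin k_l}{k_l^2-\pi^2j^2}.$$
Hence $\langle\phi_l|\Psi\rangle/\sin k_l$ and $\langle\phi_l|U_\theta\Psi\rangle/\sin k_l$ are rational functions of $l^2$. The first is nonzero by Eq. (3). Their ratio $e^{-i\pi\theta l^2}$ must then converge along odd $l$. Taking ratios of successive terms twice gives $e^{-8\pi i\theta}=1$, a contradiction.

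*Prime fractions.* Two indices of equal parity have the same phase exactly when $j\equiv\pm j'\pmod{2q}$. So $\cos(\pi j/q)$ takes at most $2d$ values on $S$. Let $P$ be the monic polynomial with these values as simple roots.

On the circle $\mathbb R/4\mathbb Z$, let $C$ be the average of the translations by $\pm1/q$. It commutes with $U_\theta$ and multiplies $\phi_l$ by $\cos(\pi l/2q)$. Thus $P(C)$ annihilates the odd 2-periodic extension of every element of $F$.

On each of the arcs $(-1,1)$ and $(1,3)$, a vector in $F\otimes\mathbb C^2$ agrees with such an extension or with its translate by 1. Therefore $f=P(C)\Psi$ and $U_\theta f$ are both supported within distance $2d/q$ of $x=\pm1$. Moreover $f\neq0$. This follows from Eq. (3), because $\cos(\pi l/2q)$ is not a root of $P$ for odd $l$.

Completing the square in the Gauss sum gives
$$U_\theta f(x)=c_0\sum_{j\bmod q}\omega^{j^2}f(x+4j/q),$$
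with $c_0\ne0$ and $\omega$ a primitive $q$th root of unity. On each coset $x+(4/q)\mathbb Z$, the operator $U_\theta$ is therefore a discrete Fourier matrix between two invertible diagonal matrices.

On almost every coset, $f$ has at most $2d+2$ nonzero entries, while $U_\theta f$ has at least $q/2-d-1$ consecutive zeros. If $2d+2\le q/2-d-1$, a Vandermonde determinant forces $f=0$, as in Ref. [13]. Hence $d>q/6-1\ge q/7$. ∎

Let $Q(\psi)=\int|\psi'|^2$ on $H_0^1(0,1)$, and $Q=\infty$ elsewhere. Matching values at $x=0,1,2$ shows that $\psi\otimes\eta_\beta\in H^1_0(0,2)$ if and only if $\psi\in H_0^1(0,1)$. Since $U_\theta$ conserves energy,
$$Q(K_\alpha\psi)<\infty\ \text{ for all }\alpha\quad\Longrightarrow\quad Q(\psi)=\sum_\alpha Q(K_\alpha\psi).\tag{A1}$$
Let $\mathcal F$ be the space of vectors $\psi$ such that $Q$ is finite on $\psi$ and on its images under all products of Kraus operators.

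**Lemma 2.** For irrational $\theta$, $\mathcal F=\{0\}$. For a prime fraction, $Q(\psi)\ge(\pi q/7)^2\|\psi\|^2$ on $\mathcal F$.

*Proof.* Suppose $\mathcal F\neq\{0\}$. By Eq. (A1), products of Kraus operators do not increase $Q$ on $\mathcal F$. Since $Q$ is lower semicontinuous, $\mathcal F$ contains the $L^2$ limits of its $Q$-bounded sequences.

The embedding $H_0^1\subset L^2$ is compact. So $Q(\psi)/\|\psi\|^2$ attains a minimum $E$ on $\mathcal F$, and the minimizers together with zero form a subspace $F$ of finite dimension $d$. For $\psi\in F$,
$$\sum_\alpha\big[Q(K_\alpha\psi)-E\|K_\alpha\psi\|^2\big]=0 .$$
Each term is nonnegative, so $F$ is invariant. The min-max principle gives $E\ge\pi^2d^2$. Lemma 1 now yields both claims. ∎

*Proof of Theorem 1, part 2.* If all $\rho_n$ had finite energy, the eigenvectors of $\rho_0$ with positive eigenvalue would lie in $\mathcal F$. Lemma 2 excludes this. By Eq. (A1), an energy that has become infinite stays infinite.

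*The tape $\eta=\mathbb I/2$.* Here $\Lambda_\theta(\mathbb I)=\mathbb I$. Let $\rho$ be a steady state with largest eigenvalue $\lambda$, and let $P$ project on that eigenspace. Then $\rho\le\lambda'\mathbb I+(\lambda-\lambda')P$ for some $\lambda'<\lambda$. Applying $\Lambda_\theta$ and taking the trace against $P$ gives
$$\mathrm{tr}\,P\Lambda_\theta(P)\ge\mathrm{tr}P=\mathrm{tr}\,\Lambda_\theta(P).$$
So the range of $P$ is invariant, and $\theta$ is rational by Lemma 1.

## Appendix B: No fixed point at generic times

The use of Baire category near resonant times goes back to Casati and Guarneri [14]. We combine it with the transfer operators of finitely correlated states [15]. The passage to imaginary time follows the treatment of Zeno dynamics by Exner and Ichinose [16].

*Step 1: Reduction.* Fix a small absolute constant $\epsilon>0$. For a state $\rho_*$, define
$$\mathcal C(\rho_*)=\{\theta:\ \|\Lambda_\theta^n\rho_*-\rho_*\|_1\le\epsilon\ \text{ for all }n\}.$$
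This set is closed, because $U_\theta$ is strongly continuous. It contains every $\theta$ with a steady state within $\epsilon/2$ of $\rho_*$. The state space is separable, so it suffices to show that $\mathcal C(\rho_*)$ contains no open interval. Suppose that it contains one, $I$.

Take a prime fraction $\theta_0\in I$ and use Eq. (4). Let $\mathbf 1$ be the normalized constant function on $(0,h)$. Put $X=\mathbb I\otimes|\mathbf1\rangle\langle\mathbf1|$ and $X^\perp=\mathbb I-X$. The operator $X$ projects on step functions of mesh $h$, so we can take $q$ large enough that $\mathrm{tr}\,\rho_*X^\perp\le\epsilon^2$.

Comparing purifications shows that the normalized state $X\rho_*X$ is within $2\epsilon$ of $\rho_*$. Its time average under $\Lambda_{\theta_0}$ is a steady state $\bar\rho=\varrho\otimes|\mathbf1\rangle\langle\mathbf1|$ within $3\epsilon$ of $\rho_*$. Consequently
$$\mathrm{tr}\big(X^\perp\Lambda_\theta^n\bar\rho\big)\le7\epsilon\qquad\text{for all }\theta\in I\text{ and all }n.\tag{B1}$$

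*Step 2: A transfer operator.* The support $\mathcal K$ of $\varrho$ is invariant under the $A_\alpha$. On $\mathcal K$, set $B_\alpha=\varrho^{-1/2}A_\alpha\varrho^{1/2}$. Stationarity gives $\sum_\alpha B_\alpha B_\alpha^\dagger=\mathbb I$.

We work in the Hilbert space of operators $Y:\mathcal K\to\mathcal H$ with the Hilbert–Schmidt norm. Define two isometries by
$$(VY)_\beta=Y\otimes\eta_\beta,\qquad (WY)_\beta=U_{\theta_0}^\dagger\sum_iYB_{(i,\beta)}\otimes|i\rangle .$$
Then $WY=VY$ holds exactly when $K_\alpha(\theta_0)Y=YB_\alpha$ for all $\alpha$. This is true of every $Y=\varrho^{1/2}\otimes f$, and in particular of $Y_0=\varrho^{1/2}\otimes\mathbf 1$. Note that $Y_0Y_0^\dagger=\bar\rho$.

The contractions $T(z)=W^\dagger e^{-zH}V$ are analytic for $\mathrm{Re}\,z>0$ and strongly continuous up to the imaginary axis. On that axis,
$$T(is)Y=\sum_\alpha K_\alpha(\theta)YB_\alpha^\dagger,\qquad\theta=\theta_0+\pi s/4 .$$
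The column with entries $B_\alpha^\dagger$ is an isometry, so $(T(is)Y)(T(is)Y)^\dagger\le\Lambda_\theta(YY^\dagger)$. Iterating and using Eq. (B1), we obtain
$$\|X^\perp T(is)^nY_0\|\le\sqrt{7\epsilon}$$
for all $n$ and all $s$ in a fixed neighborhood of zero.

*Step 3: Imaginary time.* Put $\lambda=h^{-2}=4q^2$. For $t>0$, let $\mu=(1+\lambda t)^{-1}$ and
$$u_t(z)=(1-\mu)\sum_{n\ge0}\mu^nT(z)^nY_0 .$$
This function is analytic, has norm at most 1, and is continuous up to the axis. Write $u_t=u_t(t)$. The Poisson formula for the half-plane gives
$$\|X^\perp u_t\|\le\sqrt{7\epsilon}+O(t).$$
Choose a sequence $t\to0$ along which $u_t$ has a weak limit $u$. Then $\|X^\perp u\|\le\sqrt{7\epsilon}$.

By construction,
$$\lambda(u_t-Y_0)+t^{-1}\big(u_t-W^\dagger e^{-tH}Vu_t\big)=0.\tag{B2}$$
Let $H_t=(1-e^{-tH})/t$. The real part of the inner product of Eq. (B2) with $u_t$ is
$$\lambda\|u_t\|^2+\tfrac12\|H_t^{1/2}Vu_t\|^2+\tfrac12\|H_t^{1/2}Wu_t\|^2+\frac1{2t}\|e^{-tH/2}(W-V)u_t\|^2=\lambda\,\mathrm{Re}\langle u_t,Y_0\rangle .$$
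The right side is bounded, so the last term on the left forces $Wu=Vu$. Since $H_t$ increases to $H$ as $t$ decreases to zero, weak lower semicontinuity gives
$$\lambda\|u\|^2+Q(u)\le\lambda\|u\|.$$
Here $Q(u)$ is the sum of $Q$ over the columns of $u$.

The range of $u$ is thus invariant at $\theta_0$ and contained in $H^1_0$. It therefore lies in $\mathcal F$, and Lemma 2 gives
$$\|u\|\le(1+\pi^2/196)^{-1}=:1-c_1 .$$

*Step 4: Contradiction.* Pair Eq. (B2) with $v=\varrho^{1/2}\otimes f$, where $f\in C_c^\infty(0,h)$. We have $Wv=Vv$ and $H_tVv\to V(\varrho^{1/2}\otimes(-f''))$. Hence $g(y)=\mathrm{tr}[\varrho^{1/2}u(y)]$ solves
$$\lambda g-g''=\lambda\mathbf1\qquad\text{on }(0,h).$$

The function $w=\mathbf1-g$ satisfies $w''=h^{-2}w$ and $\|w\|\ge c_1$. After rescaling to the unit interval, the solutions of this equation form a fixed two-dimensional space that contains no nonzero constant. So the part of $w$ orthogonal to $\mathbf 1$ has norm at least $c_2\|w\|$, with an absolute constant $c_2>0$.

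That part has norm at most $\|X^\perp u\|\le\sqrt{7\epsilon}$. For $\epsilon<(c_1c_2)^2/7$ this is a contradiction, which proves part 3 of Theorem 1. ∎

## Appendix C: The jittering clock

Constants in this appendix may depend on the clock, but not on $n$ or $\kappa$.

*Step 1: Coherences.* Let $g(s)=\mathbb E\,e^{-i\pi\theta s}$. Bounded variation gives $|g(s)|=O(1/|s|)$, so
$$\varepsilon_l:=\sum_{l'\ne l}|g(l^2-l'^2)|=O\big(\ln(l+1)/l\big).$$

Let $\sigma$ be the averaged joint state at the end of cycle $n$. Its populations $\pi_l$ in the modes $\phi_l$ equal those of $\rho_{n-1}\otimes\eta$. Its coherences obey $|\sigma_{ll'}|\le|g(l^2-l'^2)|\sqrt{\pi_l\pi_{l'}}$. For any weights $w_l\ge0$, it follows that
$$\sum_{l\ne l'}|\sigma_{ll'}|w_lw_{l'}\le\sum_l\pi_lw_l^2\varepsilon_l.\tag{C1}$$

Write $\bar\varepsilon_n=\sum_l\pi_l\varepsilon_l$. Taking $w_l=1$ shows that $\sum_{l,l'}|\sigma_{ll'}|$ is uniformly bounded. The position densities of the $\rho_n$ with $n\ge1$ are therefore uniformly bounded too. Also, each mode has probability $1/2$ in the right half of the box, so
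$$|p_n-\tfrac12|\le\bar\varepsilon_n.\tag{C2}$$

*Step 2: Balance over one cycle.* For $\kappa\ge1$, let $P_\kappa=\kappa(H+\kappa^2)^{-1}$. Its kernel is $\sinh(\kappa x_<)\sinh(\kappa(2-x_>))/\sinh2\kappa$.

On $(0,1)$, put $a(x)=e^{-\kappa x}$ and $b(x)=e^{-\kappa(1-x)}$, and let $C$ be the operator with kernel $e^{-\kappa|x-x'|}$. Write $a_i=a\otimes|i\rangle$ and $b_i=b\otimes|i\rangle$. Let $\simeq$ denote equality up to $O(e^{-\kappa})$ in operator norm. Expanding the kernel gives
$$2P_\kappa\simeq C\otimes\mathbb I-|a_\downarrow\rangle\langle a_\downarrow|-|b_\uparrow\rangle\langle b_\uparrow|+|b_\downarrow\rangle\langle a_\uparrow|+|a_\uparrow\rangle\langle b_\downarrow|.\tag{C3}$$

Set $F_n(\kappa)=\mathrm{tr}[(\rho_{n-1}\otimes\eta)P_\kappa]$. Only the replacement of the qubit changes this quantity, so
$$F_{n+1}-F_n=\mathrm{tr}\,\sigma D,\qquad D=\mathrm{tr}_{\rm qubit}[P_\kappa(\mathbb I\otimes\eta)]\otimes\mathbb I-P_\kappa .$$
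With $\zeta=\langle\uparrow|\eta|\downarrow\rangle$, Eq. (C3) gives
$$\begin{aligned}2D\simeq{}&p\big(|a_\downarrow\rangle\langle a_\downarrow|-|b_\downarrow\rangle\langle b_\downarrow|\big)+(1-p)\big(|b_\uparrow\rangle\langle b_\uparrow|-|a_\uparrow\rangle\langle a_\uparrow|\big)\\&+\big[\zeta|b_\downarrow\rangle\langle a_\downarrow|+\zeta|b_\uparrow\rangle\langle a_\uparrow|-|b_\downarrow\rangle\langle a_\uparrow|+\text{h.c.}\big].\end{aligned}\tag{C4}$$

Up to errors $O(e^{-\kappa})$ in $\ell^2$, the mode coefficients of $a_\downarrow,b_\uparrow,a_\uparrow,b_\downarrow$ are, with $k=k_l$,
$$\frac{k}{k^2+\kappa^2},\qquad\frac{-(-1)^lk}{k^2+\kappa^2},\qquad\frac{\kappa\sin k+k\cos k}{k^2+\kappa^2},\qquad\frac{\kappa\sin k-k\cos k}{k^2+\kappa^2}.\tag{C5}$$
All four are bounded by $1/\kappa$ in modulus.

*Step 3: No steady state.* In a steady state, $\mathrm{tr}\,\sigma D=0$ for every $\kappa$. Multiply by $2\kappa^2$ and let $\kappa\to\infty$. Dominated convergence gives
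$$-3\sum_{l,l'}\sigma_{ll'}\sin k_l\sin k_{l'}=0 .$$
Decompose $\rho\otimes\eta$ into vectors $\psi\otimes\eta_\beta$, where $\psi$ runs over the eigenvectors of $\rho$ with positive eigenvalue. The double sum is a positive combination of the terms
$$\mathbb E\,\Big|\sum_l\langle\phi_l|\psi\otimes\eta_\beta\rangle\sin k_l\;e^{-i\pi\theta l^2}\Big|^2 ,$$
so each of them vanishes. The series converge both in $L^2(0,2)$ and, by Eq. (C1), in mean square for the clock distribution.

A square-integrable Fourier series with one-sided spectrum that vanishes on a set of positive measure is zero [17]. Hence $\psi\otimes\eta_\beta$ has no odd modes for any $\beta$, and the same is true of $\psi\otimes\chi$. This contradicts Eq. (3).

So there is no steady state, and Eq. (5) applies. Since $\varepsilon_l\to0$, we have $\bar\varepsilon_n=\mathrm{tr}\,\rho_{n-1}G$ for a compact $G$. Therefore
$$\frac1n\sum_{j\le n}\bar\varepsilon_j\to0.\tag{C6}$$
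Equations (7), (C2) and (C6) prove Eq. (8).

*Step 4: The Cauchy law.* Now let $\mathrm{Re}\,\zeta=0$ and $n\ge2$. Inserting Eq. (C5) into Eq. (C4) gives the diagonal elements
$$\frac{3(k_l^2-\kappa^2)+(-1)^l(k_l^2+3\kappa^2)}{4(k_l^2+\kappa^2)^2}$$
of $D$, while Eq. (C1) bounds the off-diagonal contribution. Define $Z(\kappa)=\sum_l(-1)^l\pi_l\,\kappa/(k_l^2+\kappa^2)$. With primes denoting $\partial_\kappa$,
$$F_{n+1}-F_n=\tfrac34F_n'+\tfrac14\big(2Z/\kappa-Z'\big)+O\big(\bar\varepsilon_n\kappa^{-2}+e^{-\kappa}\big).$$

We next bound $Z$. The reflection about $x=1$ is $R\otimes\sigma_x$, where $R$ reflects the demon's box. It multiplies $\phi_l$ by $-(-1)^l$. Equation (C3) can be rewritten as
$$2P_\kappa\simeq\big(C-|a\rangle\langle a|-|b\rangle\langle b|\big)\otimes\mathbb I+|c\rangle\langle c|,\qquad c(x)=e^{-\kappa|x-1|}.$$
The first term does not contribute to $Z$, because $\mathrm{tr}\,\eta\sigma_x=0$. Hence
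$$Z=-\tfrac12\langle c|\rho_{n-1}\otimes\eta|c\rangle+O(e^{-\kappa}).$$
The position density is bounded and $\int c\le2/\kappa$, so $Z=O(\kappa^{-2})$.

Both $|Z''|$ and $|F_n''|$ are at most $2\kappa^{-3}$. A difference quotient with step $\sqrt\kappa$ then gives $Z'=O(\kappa^{-5/2})$. Taylor's formula yields
$$F_{n+1}(\kappa)=F_n(\kappa+\tfrac34)+O\big(\bar\varepsilon_n\kappa^{-2}+\kappa^{-5/2}\big).$$

Iterate this relation down to $F_2$, starting from $\kappa=sn$ with $s>0$ fixed. By Eq. (C6), the accumulated error is $o(1/n)$. Since $\kappa F_2(\kappa)\to1$ as $\kappa\to\infty$,
$$\sum_l\pi_l\frac{s}{s^2+(k_l/n)^2}=nF_n(sn)\to\frac1{s+3/4}.$$
The right side is the mean of $s/(s^2+v^2)$ for a Cauchy variable $v$ of scale $3/4$. The continuity theorem for Stieltjes transforms, applied to $(k/n)^2$, gives Eq. (6).

*Step 5: Entropy and tape.* The limit law has no atoms. Hence $\max_l\pi_l\to0$ and $\bar\varepsilon_n\to0$. It follows that
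$$\|\rho_n\|\le2\|\sigma\|\le2\big(\max_l\pi_l+\bar\varepsilon_n\big)\to0,$$
and the entropy, which is at least $-\ln\|\rho_n\|$, diverges.

Finally, let $\mathsf w$ be an event that depends on earlier outgoing bits. The corresponding unnormalized state of the demon is at most $\rho_{n-1}$. The derivation of Eq. (C2) then gives
$$\big|\mathrm{Prob}(\mathsf w,\uparrow)-\tfrac12\mathrm{Prob}(\mathsf w)\big|\le\bar\varepsilon_n .$$
Induction on the block length completes the proof of Theorem 2. ∎

## Appendix D: Lower bound on the current

Let $\Psi$ be a unit vector supported in the left half of the doubled box, and let $\Pi$ project on the right half. With $\xi=\pi x/2-\pi$, define
$$f=\cos\xi\,(1+\cos\xi)^2=1+\tfrac74\cos\xi+\cos2\xi+\tfrac14\cos3\xi .$$
Then $f\le4\Pi$. Expand the odd extension of $\Psi$ in the waves $e^{i\pi lx/2}$, $l\in\mathbb Z$, with coefficients normalized by $\sum|c_l|^2=1$. We average $\langle U_\theta^j\Psi|f|U_\theta^j\Psi\rangle$ over $j=1,\dots,r$.

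Call a pair $\{l,l+a\}$ with $0<|a|\le3$ *resonant* if $\theta a(2l+a)$ is at distance less than $\gamma$ from $2\mathbb Z$. Suppose that $l$ belonged to two resonant pairs, with offsets $a\ne b$. Then
$$\theta ab(a-b)=b\,\theta a(2l+a)-a\,\theta b(2l+b)$$
would be at distance less than $6\gamma$ from $2\mathbb Z$. But $|ab(a-b)|\in\{2,6,12,16,30,54\}$, so this contradicts the definition of $\gamma$.

The resonant pairs are therefore disjoint, and the sum of $|c_lc_{l+a}|$ over them is at most $1/2$. They contribute at most $7/8$ in modulus. For every other pair, the averaged phase has modulus at most $1/(r\gamma)$. These pairs contribute at most $3/(r\gamma)\le1/16$.

The average of $f$ is thus at least $1/16$. Hence $\|\Pi U_\theta^j\Psi\|^2\ge1/64$ for some $j\le r$.

Let $K=(\mathbb I-\Pi)U_\theta$. Telescoping $U_\theta^j-K^j$ and applying the Cauchy–Schwarz inequality gives
$$\|\Pi U_\theta^j\Psi\|^2\le r\sum_{i=1}^r\|\Pi U_\theta K^{i-1}\Psi\|^2 .$$
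The sum on the right is the probability that at least one of the next $r$ bits flips. By linearity, $p_{n+1}+\dots+p_{n+r}\ge1/(64r)$ for every $n$ and every initial state. Equation (7) then gives part 1 of Theorem 3. ∎
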